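# Counting the critical line segments of period doublings in coupled inverted pendulums

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical set of period doublings at finite and strong coupling for $N$ inverted pendulums joined by springs on an arbitrary connected network. Numerical work had led to the conclusion that nonglobal coupling leaves only the zero-coupling critical point. We prove that this fails for every network. At the $i$th transition to chaos, the critical set at attractive coupling outside a weak-coupling strip consists of a half-line and $i\,[I(1)-I(r)]/I(0)+o(i)$ bounded segments. Here $I$ is the action integral of the pendulum, and $r$ is the ratio of the two smallest distinct positive Laplacian eigenvalues, with $r=0$ for global coupling. We also obtain the positions and exponentially small lengths of the segments and the scaling factor $2$ at their ends. At any fixed nonzero coupling, only finitely many of the transitions are stable against asynchronous perturbations.

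## I. INTRODUCTION

When identical period-doubling oscillators are coupled, their cascade survives only at those couplings for which the synchronous orbits remain stable. These couplings form the critical set. For coupled one-dimensional maps, its structure and scaling factors were found by renormalization methods by Kuznetsov [1] and by Kim and Kook [2].

The element considered here is the pendulum with a vertically oscillating support,

$$\ddot x=-2\pi\beta\Omega\,\dot x-2\pi(\Omega^2-A\cos2\pi t)\sin2\pi x. \tag{1}$$

Its inverted state $x=1/2$ is stable in infinitely many intervals of the amplitude $A$. Kim and Hu [3] observed numerically that each such "resurrection" is followed by a period-doubling cascade, which ends at a transition point $A_i^*$.

In Ref. [4] they studied rings of these pendulums with coupling strength $c$, for $i=1,2,3$. For global coupling they found the zero-coupling critical point and infinitely many critical line segments, with scaling factor close to $2$ at the ends. For every shorter coupling range they concluded that only the zero-coupling point remains. Separately, alternating windows of synchronization have been found numerically for spring-coupled oscillators [5]. We know of no earlier count of such windows along a period-doubling cascade.

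In this paper we replace the global/nonglobal alternative of Ref. [4] by a counting law for all networks. Define

$$I(E)=\int_{-\pi}^{\pi}\sqrt{\max(E+\cos s,0)}\,ds .$$

We show that the number $n_i$ of bounded critical segments beyond a weak-coupling strip obeys

$$\lim_{i\to\infty}\frac{n_i}{i}=\frac{I(1)-I(r)}{I(0)}, \tag{2}$$

where $r<1$ is a ratio of Laplacian eigenvalues. The limit is $1.36\ldots$ for global coupling. It is $0.77\ldots$ for the nearest-neighbor ring with $N=4$, which is the example used in Ref. [4] to argue that no segment survives.

The law holds for every positive damping and uses no renormalization hypothesis. It applies to every ergodic invariant measure in a region that we show traps the whole $i$th cascade. The scaling at the ends of the segments requires Feigenbaum convergence of the cascade. We verify this convergence for large damping; at the damping of Refs. [3,4] it remains a numerical observation.

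The paper is arranged as follows. Section II describes the couplings. Section III relates the stability problem to a Schrödinger operator and locates the cascades. Section IV treats the critical set, first for global and then for nonglobal coupling. Section V is a summary.

## II. COUPLINGS AND SYNCHRONOUS ORBITS

This section fixes the model and defines the critical set. Put $\theta_m=2\pi x_m-\pi$, $s=2\pi t$, $\gamma=\beta\Omega>0$ and $\kappa=c/4\pi^2$. The linearly coupled pendulums obey

$$\theta_m''+\gamma\theta_m'+G(s)\sin\theta_m=-\kappa\sum_{l=1}^N L_{ml}\theta_l,\qquad G(s)=A\cos s-\Omega^2. \tag{3}$$

Here $L$ is the Laplacian of a connected undirected graph with positive weights. Let $\lambda_1<\lambda_2<\cdots$ be its *distinct* positive eigenvalues. Put $r=\lambda_1/\lambda_2$, or $r=0$ if there is only one such eigenvalue.

The global coupling of Ref. [4] has $\lambda_1=1$ and $r=0$. The nonglobal rings of range $K$ have the eigenvalues

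$$\frac4{2K+1}\sum_{k=1}^K\sin^2\frac{\pi jk}{N},\qquad j=1,\dots,N-1 .$$

These are not all equal, so $0<r<1$.

A synchronous orbit $\theta_m=\theta(s)$ solves the uncoupled equation. Perturbations of it separate along the eigenvectors of $L$ [4,6]:

$$\xi''+\gamma\xi'+[G(s)\cos\theta(s)+\mu]\,\xi=0,\qquad \mu=\kappa\lambda_j. \tag{4}$$

Let $T$ be the Poincaré map of one pendulum from $s=-\pi$ to $s=\pi$. Its Jacobian is $b=e^{-2\pi\gamma}$. For an ergodic invariant measure $\nu$ of $T$, let $\sigma(\mu)$ be the largest Lyapunov exponent of Eq. (4) per unit of $s$. We define

$$\mathcal C=\{\kappa:\ \sigma(\kappa\lambda_j)<0\ \text{for all } j\}.$$

When $\nu$ is the measure on the attractor at $A_i^*$, the components of $\mathcal C$ are the critical line segments without their ends. Theorem 2 below relates this definition to the stability of the orbits of period $2^n$.

## III. STABILITY AND LYAPUNOV EXPONENTS OF SYNCHRONOUS ORBITS

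In this section we collect the estimates needed for $\sigma$. We write $h=\sqrt A$ and $I_0=I(0)$. The function $I$ is continuous, and on $(-1,1)$ it is analytic with $I'>0$. Moreover, $I'(0)>1$ and $I'(E)\to\infty$ as $E\uparrow1$.

### A. Schrödinger form of the asynchronous modes

The substitution $\xi=e^{-\gamma s/2}y$ turns Eq. (4) into $Hy=\mu y$, where

$$H=H_0+V,\qquad H_0=-\frac{d^2}{ds^2}-h^2\cos s+\omega,\qquad V=G\,(1-\cos\theta),$$

and $\omega=\Omega^2+\gamma^2/4$. If $\ell$ denotes the Lyapunov exponent of $H$, then

$$\sigma(\mu)=\ell(\mu)-\gamma/2 .$$

A first consequence is an estimate of the kind familiar from synchronization by strong coupling [7].

**Proposition 1.** *For every $A$, every $\nu$ and every network, $\mathcal C$ contains the half-line*

$$\kappa\lambda_1>\gamma^2/4+(\Omega^2+2A/\pi)^2/\gamma^2 .$$

*Proof.* Put $k^2=\mu-\gamma^2/4$ and $R^2=y'^2+k^2y^2$. Then $(\log R)'\le|G|/2k$. The mean of $|G|$ is at most $\Omega^2+2A/\pi$, so $\ell<\gamma/2$ in the stated range. ∎

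For example, take $\beta=0.2$, $\Omega=0.1$, $A_1^*=0.575\ldots$, $N=4$ and $K=1$, as in Ref. [4]. Then $\lambda_1=2/3$, and every $c>2.1\times10^4$ is critical.

For finer information we use the Thouless formula [8,9]. For a bounded real ergodic potential with integrated density of states $\mathcal N$, and for all complex $z$, it reads

$$\ell(z)=\operatorname{Re}\sqrt{-z}+\int\log|z-e|\;d\Big[\mathcal N(e)-\tfrac1\pi\sqrt{\max(e,0)}\Big].$$

It has three consequences.

**(T1)** For real $\mu$, we have $0\le\ell(\mu)\le\ell(\mu+\mathrm i\tau)$, and the right side decreases to $\ell(\mu)$ as $\tau\downarrow0$.

**(T2)** Off the spectrum, $\ell$ is harmonic. In a spectral gap, $\ell''(\mu)=-\int(\mu-e)^{-2}d\mathcal N(e)<0$.

**(T3)** If two potentials differ by at most $\eta$, their spectra lie within $\eta$ of each other. At distance at least $2\eta$ from the first spectrum,

$$|\tilde\ell(z)-\ell(z)|\le4\eta\int\frac{d\mathcal N(e)}{|z-e|}.$$

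To prove (T3), note that the min–max principle gives $|\tilde{\mathcal N}(e)-\mathcal N(e)|\le\mathcal N(e+\eta)-\mathcal N(e-\eta)$. Subtract the two Thouless formulas, integrate by parts, and exchange the order of integration. The boundary term vanishes because $\tilde{\mathcal N}-\mathcal N=O(e^{-1/2})$.

### B. The inverted state at large amplitude

Let $D(z)$ be the discriminant of $H_0$, that is, the trace of its monodromy matrix. We recall the following facts from Hill's theory [10].

- The function $D$ is entire of order $1/2$ and has only real zeros, one in each spectral band.
- The exponent $2\pi\ell_0$ of $H_0$ over one period is the logarithm of the larger modulus of the roots of $\Lambda^2-D\Lambda+1$.

In particular, for real $\mu$ we have $\ell_0<\gamma/2$ exactly when $|D|<2\cosh\pi\gamma$.

Define $E_k$ by $hI(E_k)=(k-\frac12)\pi$. The next lemma is essentially classical (see Ref. [11]). We derive it in the form we need.

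**Lemma 1.** *As $h\to\infty$, the following hold, with (i) and (ii) uniform for $E$ and $E_k$ in compact subsets of $(-1,1)$.*

(i) $D(h^2E)=2e^{hI(-E)}[\cos hI(E)+O(1/h)]$.

(ii) *In the interval $|\mu-h^2E_k|\le2h/I'(E_k)$, the function $D$ has exactly one zero $\mu_k$, and $\mu_k=h^2E_k+O(1)$. The ratio*

$$\frac{h\,|D(\mu)|}{2I'(E_k)\,e^{hI(-E_k)}\,|\mu-\mu_k|}$$

*is bounded below there by a positive constant, and it tends to $1$ when $\mu-\mu_k=o(h)$.*

(iii) *For $0\le E\le2$ and $|z-h^2E|\le\frac12$, we have $|D'(z)|\le Ch^4e^{hI(-E)}$.*

*Proof.* (i) On $[-\pi,0]$ there is one simple turning point. Put $f=|E+\cos s|$. Let $\psi$ and $\varphi$ be $h$ times the integral of $\sqrt f$ between the turning point and $s$, in the barrier $E+\cos s<0$ and in the well $E+\cos s>0$, respectively. Set $\psi=0$ in the well.

The uniform Airy approximation (Ref. [12], Chap. 11, Sec. 3) supplies solutions $u,v$ such that

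$$u\simeq\tfrac12f^{-1/4}e^{-\psi},\qquad v\simeq f^{-1/4}e^{\psi}\qquad\text{in the barrier},$$

$$u\simeq f^{-1/4}\cos(\varphi-\tfrac\pi4),\qquad v\simeq-f^{-1/4}\sin(\varphi-\tfrac\pi4)\qquad\text{in the well}.$$

Away from the turning point these formulas and their derivatives have errors $O(1/h)$ relative to the envelopes. Everywhere on $[-\pi,0]$,

$$|u|e^{\psi}+|v|e^{-\psi}\le C\min(h^{1/6},f^{-1/4}). \tag{5}$$

Put $\chi=-v'(-\pi)/v(-\pi)=h\sqrt{1-E}+O(1)$, and

$$P=1/u(-\pi)=2(1-E)^{1/4}e^{hI(-E)/2}\,[1+O(1/h)].$$

Let $p$ and $q$ be the solutions with data $(1,\chi)$ and $(1,-\chi)$ at $s=-\pi$. Then

$$q=v/v(-\pi),\qquad p=[1+O(1/h)]Pu+O(1/h)\,q. \tag{6}$$

At $s=\pm\pi$, use coordinates defined by $(y,y')=X(1,\chi)+Y(1,-\chi)$. Since the potential is even, $\tilde p(s)=p(-s)$ and $\tilde q(s)=q(-s)$ are also solutions. At $s=\pi$,

$$X=W(\tilde p,y)/2\chi,\qquad Y=-W(\tilde q,y)/2\chi, \tag{7}$$

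where $W(f_1,f_2)=f_1f_2'-f_1'f_2$. Evaluating the Wronskians at $s=0$ gives the monodromy matrix

$$\begin{pmatrix}M_1&M_2\\-M_2&M_3\end{pmatrix},\qquad M_1=\frac{pp'}{\chi},\quad M_2=\frac{(pq)'}{2\chi},\quad M_3=-\frac{qq'}{\chi}. \tag{8}$$

Now $M_3=O(P^{-2})$ and $\varphi(0)=hI(E)/2$. Substituting Eq. (6) into $D=M_1+M_3$ gives (i).

(ii) Put $t=I'(E_k)(\mu-h^2E_k)/h$. By (i), for $|t|\le2$,

$$\hat D(t):=\tfrac12(-1)^ke^{-hI(-E_k)}D=e^{-\varkappa t}\sin t+O(1/h),$$

where $\varkappa=I'(-E_k)/I'(E_k)$. The zeros $t_1,\dots,t_j$ in this interval are therefore $O(1/h)$, and $j\ge1$. By the product formula for $D$, the function

$$g(t)=\log|\hat D(t)|-\sum_l\log|t-t_l|$$

is concave. For small fixed $\delta$, the inequality $2g(2\delta)\ge g(\delta)+g(3\delta)$ becomes

$$(1-j)\log\tfrac43+O(\delta^2)+(1+j)\,o(1)\ge0 .$$

Hence $j=1$. At $t=\pm\delta,\pm2\delta$ we then have $g=O(\delta)+o(1)$, and concavity extends this estimate to $|t|\le\delta$. For $\delta\le|t|\le2$, the lower bound follows directly from the formula for $\hat D$. Letting $\delta\to0$ proves (ii).

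(iii) Put $Q=h^2(E+\cos s)$, $w^2=|Q|+1$ and $R^2=|y'|^2+w^2|y|^2$. For $|z-h^2E|\le1$, every solution satisfies

$$(\log R)'\le\sqrt{\max(-Q,0)}+C+|w'|/w .$$

The total variation of $\log w$ over a period is at most $4\log h+C$. Thus $|D(z)|\le Ch^4e^{hI(-E)}$, and Cauchy's estimate gives (iii). ∎

### C. Location of the period-doubling cascades

Put $\zeta=(-1)^{i-1}$ and $a=\zeta\sqrt b\,D(0)$. The inverted state is stable when $|a|<1+b$. We define the $i$th window by

$$\mathcal W_i=\{A:\ |hI_0-(i-\tfrac12)\pi|\le1,\ |a|\le12\}.$$

By Lemma 1(i), in this window

$$hI_0=(i-\tfrac12)\pi+O(1/h), \tag{9}$$

and $a$ takes every value in $[-12,12]$. The numbering agrees with Ref. [4], whose three transition points give $hI_0/\pi+\frac12\approx1.08,\ 1.99,\ 2.99$.

The following tool is a rescaling of the type used near homoclinic tangencies [13]. Its limit is the cubic map of Holmes [14].

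**Lemma 2.** *For large $i$ and $A\in\mathcal W_i$, there are linear coordinates, continuous in $A$, in which*

$$T(\hat X,\hat Y)=\zeta\,(a\hat X+\hat X^3-b\hat Y,\ \hat X)+o(1), \tag{10}$$

*uniformly for complex $|\hat X|,|\hat Y|\le5$. Let $\mathcal B$ be the real box $|\hat X|,|\hat Y|\le4$.*

(i) *Every orbit that stays in $\mathcal B$ satisfies $|V(s)|\le\eta:=h^2e^{-hI_0}$.*

(ii) *Every connected family of stable or marginal periodic orbits that issues from the stable inverted state in $\mathcal W_i$ stays in $\mathcal W_i\times\mathcal B$.*

*Proof.* We use the notation of Lemma 1 with $E=0$, so that $P^2\asymp e^{hI_0}$. The symbol $\tilde O$ denotes a bound up to a fixed power of $h$.

In the window, $M_1=O(1)$. By Eq. (9), $|p(0)|\asymp P$ for odd $i$, and $|p'(0)|\asymp hP$ for even $i$. Hence $p'(0)=O(h/P)$ in the first case and $p(0)=O(1/P)$ in the second. Since $W(p,q)=-2\chi$, Eq. (8) gives $M_2=-\zeta+O(P^{-2})$.

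We also have $p=M_1\tilde q-M_2\tilde p$ and $q=M_2\tilde q+M_3\tilde p$. Together with Eqs. (5) and (6), these identities give, on all of $[-\pi,\pi]$,

$$|p|\le Ch^{1/6}P,\qquad |q|\le Ch^{1/6},\qquad \tilde p=\zeta p+O(h^{1/6}). \tag{11}$$

Write $\theta=e^{-\gamma(s+\pi)/2}y$. The pendulum equation becomes $-H_0y=F$, with

$$F=\tfrac16G\,e^{-\gamma(s+\pi)}y^3+\tilde O(|y|^5).$$

Variation of constants gives

$$y(s)=Xp(s)+Yq(s)+\frac1{2\chi}\int_{-\pi}^s[p(s)q(t)-q(s)p(t)]\,F(t)\,dt .$$

Take $X,Y=\tilde O(P^{-2})$. On functions of size $\tilde O(P^{-1})$, the right side has Lipschitz constant $\tilde O(P^{-1})$. It is therefore a contraction, and $y=Xp+\tilde O(P^{-2})$.

Now use Eq. (7), with $W(\tilde p,y)'=\tilde pF$ and $W(\tilde q,y)'=\tilde qF$, and restore the damping factor $\sqrt b$. This gives

$$X_{\rm new}=\sqrt b\,[M_1X-\zeta Y+\zeta\Gamma X^3]+\tilde O(P^{-3}),\qquad Y_{\rm new}=\sqrt b\,\zeta X+\tilde O(P^{-3}),$$

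where

$$\Gamma=\frac1{12\chi}\int_{-\pi}^{\pi}G\,e^{-\gamma(s+\pi)}p^4\,ds .$$

By Eq. (5), the function $u^4\cos s$ is uniformly bounded. It tends to $0$ in the barrier and tends weakly to $3/8$ in the well. The term $\Omega^2$ in $G$ contributes to lower order. Consequently,

$$\frac{\Gamma}{hP^4}\to\frac1{32}\int_{-\pi/2}^{\pi/2}e^{-\gamma(s+\pi)}ds>0 .$$

Put $\rho=(\sqrt b\,\Gamma)^{-1/2}$, $\hat X=X/\rho$ and $\hat Y=Y/(\sqrt b\,\rho)$. This yields Eq. (10), with error $\tilde O(1/P)$.

(i) In $\mathcal B$, Eq. (11) gives $|\theta|\le C\rho Ph^{1/6}\le Ch^{-1/3}/P$. The bound follows from $|V|\le|G|\theta^2/2$.

(ii) On an invariant subset of $\mathcal B$, the number $S=\sup|\hat X|$ satisfies $S^3\le14S+o(1)$. Such a set therefore avoids $\partial\mathcal B$.

If $|a|=12$, then $|a+3\hat X^2|\ge3$ on this set. This is clear for $a=12$. For $a=-12$, failure would give $|a\hat X+\hat X^3|>7\sqrt3$, whereas Eq. (10) bounds this quantity by $8+o(1)$. The cone $|\delta\hat Y|\le|\delta\hat X|$ is then invariant and expanded, so every periodic orbit in $\mathcal B$ is unstable. The family in (ii) can thus reach neither $\partial\mathcal B$ nor the boundary of the window. ∎

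Hence, for any damping, the $i$th cascade and its limiting attractor lie in $\mathcal W_i\times\mathcal B$.

We call $A\in\mathcal W_i$ a *Feigenbaum point* if $\mathcal B$ contains orbits $\theta_n$ of period $2\pi\cdot2^n$, $n\ge1$, converging to an aperiodic orbit, with

$$\sup_s|\theta_{n+1}(s)-\theta_n(s)|\le C\alpha_0^{-n}\qquad\text{for some }\alpha_0>2. \tag{12}$$

The limit orbit is limit periodic. Its closure carries a unique invariant measure, which we take as $\nu$.

**Lemma 3.** *For every sufficiently large $\gamma$, all windows of sufficiently large index contain a Feigenbaum point.*

*Proof.* We use the following results on analytic Hénon-like maps $(g(x)-e(x,y),x)$ with $g$ unimodal and $e$ small (Ref. [15], Secs. 4 and 5; see also Ref. [16]).

- The Feigenbaum map is a hyperbolic fixed point of renormalization. Its stable manifold has codimension one and consists of infinitely renormalizable maps.
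- Such a map has nested cycles of $2^n$ pieces of diameter $O(|\alpha|^{-n})$, where $|\alpha|=2.50\ldots$. Each cycle contains an orbit of period $2^n$.

Since $T$ is odd, $T^2=(-\zeta T)^2$. Reverse the sign of $\hat Y$, and take the second component of $-\zeta T$ as the new first coordinate. By Eq. (10), the map $-\zeta T$ then has the above form, with $g(x)=-ax-x^3$ and $e=O(b)+o(1)$.

As $-a$ increases from $1$ to $3\sqrt3/2$, the map $g$ on $[0,\sqrt{-a}]$ is unimodal with negative Schwarzian derivative and passes from trivial dynamics to a full map. At the onset of positive entropy it is infinitely renormalizable, and its renormalizations converge to the Feigenbaum map [17].

After finitely many renormalizations, the family is an analytic curve that meets the local stable manifold without being contained in it. It crosses from the zero-entropy side to the other side. This crossing persists for small $e$. At a crossing, $\theta_n$ and $\theta_{n+1}$ can be chosen to visit the same pieces of level $n$, which gives Eq. (12). ∎

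## IV. CRITICAL SET AND SCALING BEHAVIORS

In this section $A$ is any point of $\mathcal W_i$, and $\nu$ is any ergodic invariant measure in $\mathcal B$. All estimates as $i\to\infty$ are uniform in $A$ and $\nu$. We consider attractive coupling beyond the strip $\kappa\lambda_1\le\mu_*$, where

$$\mu_*=10\,h\log h .$$

The width of this strip is $o(A)$.

### A. Global coupling

For global coupling, $\mathcal C$ is the set $\{\sigma<0\}$.

**Theorem 1.** *Fix a small $\varepsilon>0$. For all large $i$:*

(a) *$\sigma(\mu)<0$ for $\mu\ge(1+\varepsilon)A$.*

(b) *In $[\mu_*,2A]$, the set $\{\sigma\ge0\}$ avoids the spectrum of $H_0$ and meets each gap in at most one closed interval.*

(c) *In $[\mu_*,(1-\varepsilon)A]$, the set $\{\sigma<0\}$ coincides with a union of disjoint open intervals $J_k$, one for each $E_k$. The interval $J_k$ contains $\mu_k=AE_k+O(1)$ and has length*

$$|J_k|=[2\cosh\pi\gamma+o(1)]\,\frac{h\,e^{-hI(-E_k)}}{I'(E_k)}. \tag{13}$$

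*At both of its ends, $\sigma$ is analytic and $\sigma'\ne0$.*

*Proof.* (a) Put $w^2=\mu+h^2\cos s\ge\varepsilon h^2$. Both $w'/w$ and $w''/w$ are bounded uniformly in $\mu$. The Liouville transformation $Z=w^{1/2}y$, with new time $\int w\,ds$, gives

$$\ddot Z+[1+O(w^{-2})]Z=0 .$$

Hence $\log(Z^2+\dot Z^2)$ grows at a rate $O(1/w)$ per unit of $s$, and $\ell=O(1/h)<\gamma/2$.

(b) The density of states of $H_0$ satisfies $\mathcal N_0(e)\le\sqrt{e+h^2}/\pi$. Put $d=\min\{1,\operatorname{dist}(z,\operatorname{spec}H_0)\}$. By (T3) and Lemma 2(i),

$$|\ell(z)-\ell_0(z)|\le Ch\eta/d\qquad\text{for }|z|\le3h^2,\ d\ge2\eta. \tag{14}$$

Let $9h\log h\le\mu\le2h^2$, $E=\mu/h^2$ and $\tau=h^2\eta$. Since $I'(0)>1$, we have $hI(-E)\le hI_0-9\log h$. By Lemma 1(iii), $D$ then varies by $O(1/h)$ within distance $\tau$ of $\mu$. Because $\ell_0$ is a uniformly continuous function of $D$, it varies there by $o(1)$.

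Now (T1) and Eq. (14) give

$$0\le\ell(\mu)\le\ell(\mu+\mathrm i\tau)=\ell_0(\mu)+o(1).$$

If $\mu$ is within $\tau$ of $\operatorname{spec}H_0$, then $\ell_0(\mu)=o(1)$, and so $\ell(\mu)=o(1)$. Otherwise Eq. (14) applies at $\mu$ itself. In both cases,

$$\ell(\mu)=\ell_0(\mu)+o(1)\qquad\text{uniformly.} \tag{15}$$

Thus $\sigma\ge0$ is possible only at distance greater than $\tau$ from $\operatorname{spec}H_0$. After this margin is removed from a gap of $H_0$, what remains lies in a gap of $H$. There $\sigma$ is analytic and strictly concave by (T2), which proves (b).

(c) The intervals of Lemma 1(ii) cover the range in question, and each contains exactly one band. Midway between consecutive bands, $\ell_0\to\infty$, so $\sigma>0$. By (b), there is exactly one stable interval around each band.

By strict concavity, the two zeros of $\sigma$ in each gap are simple. By Eq. (15), they satisfy $|D|=2\cosh\pi\gamma+o(1)$. Lemma 1(ii) now gives Eq. (13). ∎

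We next examine the scaling on these segments. At a Feigenbaum point, let $M^{(n)}(\mu)$ be the monodromy matrix of Eq. (4) along $\theta_n$. As in Ref. [4], define the residue

$$R_n=\frac{1+\det M^{(n)}-\operatorname{tr}M^{(n)}}{2(1+\det M^{(n)})}.$$

**Theorem 2.** *Let $i$ be large and let $A\in\mathcal W_i$ be a Feigenbaum point. As $n\to\infty$:*

(a) *If $\sigma(\mu)<0$, the mode is eventually stable and $R_n(\mu)\to\frac12$. If $\sigma(\mu)>0$ and $\mu\ge\mu_*$, it is eventually unstable.*

(b) *At an end $\mu_e$ of $J_k$,*

$$R_n(\mu_e)\to0,\qquad 2^{-n}R_n'(\mu_e)\to-\pi\sigma'(\mu_e)\ne0 .$$

*The scaling factor of the slopes is therefore exactly $2$.*

*Proof.* Let $\ell_n$ be the exponent belonging to $\theta_n$, and put $\sigma_n=\ell_n-\gamma/2$. By Eq. (12) and (T3), $\ell_n-\ell=O(\alpha_0^{-n})$ locally uniformly off $\operatorname{spec}H$. The difference is harmonic, so the same bound holds for its derivative.

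(a) By (T1), $\limsup_n\ell_n(\mu)\le\ell(\mu+\mathrm i\tau)$ for every $\tau>0$. Hence $\limsup_n\sigma_n(\mu)\le\sigma(\mu)$. If $\sigma(\mu)<0$, both multipliers tend to zero and $R_n\to\frac12$. Points $\mu\ge\mu_*$ with $\sigma>0$ lie off $\operatorname{spec}H$, so $\sigma_n\to\sigma$ there.

(b) Near $\mu_e$ the multipliers are real and positive. To see this, scale the perturbation $V$ of $\theta_n$ continuously to zero. The point $\mu$ stays in a gap, so the sign of the multipliers does not change. At $V=0$ they are $2^n$th powers of real numbers.

The multipliers are thus $\Lambda_n=\exp(2^{n+1}\pi\sigma_n)$ and $b^{2^n}/\Lambda_n$. Since $\sigma(\mu_e)=0$ and $\alpha_0>2$, we obtain

$$\Lambda_n(\mu_e)\to1,\qquad 2^{-n}\Lambda_n'(\mu_e)\to2\pi\sigma'(\mu_e).$$

Substitution into the definition of $R_n$ proves (b). ∎

### B. Nonglobal coupling

For a general network, $\mathcal C$ is the intersection of the rescaled sets $\lambda_j^{-1}\{\sigma<0\}$. The argument of Ref. [4] considers how the bounded parts of these sets cut one another. However, a segment of the lowest mode is left intact whenever all the other modes lie on their half-lines. We now show that this mechanism accounts for almost all the segments.

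**Theorem 3.** *Fix any connected network, and let $n_i$ be the number of bounded components of $\mathcal C\cap(\mu_*/\lambda_1,\infty)$. Then*

$$n_i=\frac{I(1)-I(r)}{I(0)}\,i+o(i).$$

*The remaining component is a half-line that begins at $c=4\pi^2[1+o(1)]A/\lambda_1$.*

*For each fixed $\varepsilon>0$ and large $i$, the components with $r+\varepsilon<\kappa\lambda_1/A<1-\varepsilon$ are exactly the intervals $J_k/\lambda_1$. At a Feigenbaum point they have the scaling of Theorem 2.*

*Proof.* Put $E=\kappa\lambda_1/h^2$, so that mode $j$ has $\mu=h^2E\lambda_j/\lambda_1$. Call $E$ *exceptional* if $E\le\varepsilon$ or if $|E\lambda_j/\lambda_1-1|\le\varepsilon$ for some $j$. We write $\delta(\varepsilon)$ for quantities that tend to zero with $\varepsilon$. There are four ranges.

*1. The exceptional set.* By the semiclassical Weyl law, $H_0$ has $h[I(E'')-I(E')]/\pi+o(h)$ bands in $[h^2E',h^2E'']$. By Theorem 1(a,b), each mode contributes at most two end points per gap, and none above $(1+\varepsilon)h^2$. Since $I$ is continuous, at most $\delta(\varepsilon)h+o(h)$ components meet the exceptional set.

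*2. The range $E>1+\varepsilon$.* All modes are stable. On the other hand, Theorem 1(c) provides unstable points in $1-2\varepsilon<E<1-\varepsilon$. This locates the start of the half-line.

*3. The range $\max\{\varepsilon,(1+\varepsilon)r\}<E<1-\varepsilon$.* All modes with $j\ge2$ are stable by Theorem 1(a). The components are therefore the intervals $J_k/\lambda_1$. Their number differs from $h[I(1)-I(r)]/\pi$ by at most $\delta(\varepsilon)h+O(1)$.

*4. The nonexceptional part of $\varepsilon<E<(1-\varepsilon)r$.* This range is empty if $r=0$. Otherwise, every component lies in some $J_k/\lambda_1$, which is exponentially short. On that interval, each other mode is either stable throughout or has stable intervals spaced at distances of order $h$. Hence $J_k/\lambda_1$ contains at most one component. By Theorem 1(c) applied to the second mode, it contains none unless

$$hI(E_k/r)\in\tfrac\pi2+\pi\mathbb Z+O(1/h). \tag{16}$$

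We show that only $o(h)$ indices satisfy Eq. (16). Put $\Phi(t)=I(I^{-1}(t)/r)$ and $t_k=(k-\frac12)\pi/h$, so that the left side of Eq. (16) is $h\Phi(t_k)$. The function $\Phi$ is analytic. It is not affine, because

$$\Phi'(I(E))=\frac{I'(E/r)}{r\,I'(E)}\to\infty\qquad\text{as }E\uparrow r .$$

Therefore $\Phi''$ has finitely many zeros in the compact range considered. On a closed interval free of these zeros, and for each fixed integer $l\ne0$, the second derivative of $lh\Phi(t_k)$ with respect to $k$ is of exact order $1/h$. Van der Corput's second-derivative estimate (Ref. [18], Theorem 5.9) gives

$$\sum_k e^{2\mathrm i\,l\,h\Phi(t_k)}=O(\sqrt h),$$

while the number of terms is of order $h$. By Weyl's criterion, the numbers $h\Phi(t_k)$ become equidistributed modulo $\pi$. The neighborhoods of the zeros of $\Phi''$ can be taken arbitrarily small, so Eq. (16) holds for $o(h)$ indices.

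Adding the four contributions and letting $\varepsilon\to0$ gives $n_i=h[I(1)-I(r)]/\pi+o(h)$. By Eq. (9), $h/\pi\sim i/I_0$. The last assertions follow from range 3, where the residues of the other modes tend to $\frac12$ by Theorem 2(a). ∎

As an example, we evaluate the coefficient for the rings of Ref. [4]. In terms of the complete elliptic integrals with parameter $m=(1+E)/2$,

$$I(E)=4\sqrt2\,[\mathbf E(m)-(1-m)\mathbf K(m)].$$

Global coupling gives $n_i/i\to1.36\ldots$. A nearest-neighbor ring with $N\ge4$ has $r=1/[4\cos^2(\pi/N)]\le\frac12$. Its coefficient is $0.77\ldots$ for $N=4$ and is larger for every $N>4$. Since $I$ is strictly increasing, every nonglobal ring has a positive coefficient that is strictly smaller than the global one.

Finally, we hold the coupling fixed and let the transition vary. Here the coupling may have either sign and lies inside the strip.

**Theorem 4.** *For any connected network and any fixed $\kappa\ne0$, we have $\kappa\notin\mathcal C$ for all sufficiently large $i$.*

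*Proof.* Apply Lemma 1(ii) with $k=i$. In the window $D(0)=O(1)$, so $\mu_i$ and its band lie within $O(he^{-hI_0})$ of $0$. The other bands are at a distance of order $h$ or more.

At the fixed point $\mu=\kappa\lambda_1$, we therefore have $|D(\mu)|\ge C^{-1}|\mu|e^{hI_0}/h$, so $\ell_0(\mu)\to\infty$. The distance from $\mu$ to the spectrum is at least $|\mu|/2$. Equation (14) then gives $\sigma(\mu)\to\infty$. ∎

## V. SUMMARY

We have determined the finite- and strong-coupling part of the critical set for inverted pendulums on any connected network. Every transition has a critical half-line. The number of bounded segments grows linearly with the index of the transition, and the coefficient in Eq. (2) depends on the network only through $\lambda_1/\lambda_2$. Nonglobal coupling thus reduces the number of these segments by a definite factor but never removes them.

The segments have the lengths given by Eq. (13). At a Feigenbaum point their interior residue is $\frac12$, their end residue is $0$, and their end scaling factor is $2$. A fixed nonzero coupling preserves only finitely many transitions.

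The count is asymptotic in $i$; for the first three transitions we prove only the existence of the half-line. We have not counted segments for repulsive coupling or inside the weak-coupling strip. In particular, our results do not contradict the diagrams computed near $c=0$ in Ref. [4].
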